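\documentclass[10pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\T}{\mathbb{T}^2}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\La}{\Lambda}
\newcommand{\la}{\lambda}
\newcommand{\na}{\nabla}
\newcommand{\cR}{\mathcal{R}}

\title[Steady-state weak solutions to SQG by the contraction principle]
{Steady-state weak solutions to the surface quasi-geostrophic equations\\
by the contraction principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Cheng, Kwon and Li on nontrivial
stationary weak solutions of the surface quasi-geostrophic equations. Their
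convex integration scheme is replaced by one application of the contraction
principle near an explicit lacunary series.
\end{abstract}

\maketitle

\section{Introduction}
This note concerns time-independent solutions of the surface quasi-geostrophic
equations
\begin{equation}\label{sqg}\tag{SQG}
\partial_t\theta+u\cdot\na\theta=-\nu\La^{\gamma}\theta,\qquad
u=\na^\perp\La^{-1}\theta=\cR^\perp\theta,
\end{equation}
for a real scalar $\theta$ of mean zero on $\T=(\mathbb R/2\pi\Z)^2$. Here
$\nu\ge0$, $\na^\perp=(-\partial_2,\partial_1)$, and $\La^s$ multiplies the
$k$-th Fourier coefficient by $|k|^s$ for $k\neq0$ and annihilates constants.
Write
\[
[\cR^\perp,\na\psi]\theta=\cR^\perp\cdot(\theta\na\psi)-\na\psi\cdot\cR^\perp\theta .
\]
For smooth $\theta$ and $\psi$, integration by parts gives
$\int(u\cdot\na\theta)\psi\,dx=\frac12\int\theta\,[\cR^\perp,\na\psi]\theta\,dx$.
This leads to the notion of solution used in \cite{CKL}.

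\begin{defn}\label{def}
A real $\theta\in\dot H^{-\frac12}(\T)$ of mean zero is a \emph{stationary weak
solution} of \eqref{sqg} if for every $\psi\in C^\infty(\T)$
\begin{equation}\label{weak}
\frac12\int_{\T}(\La^{-\frac12}\theta)\,
\La^{\frac12}\big([\cR^\perp,\na\psi]\theta\big)\,dx
=-\nu\int_{\T}(\La^{-\frac12}\theta)\,\La^{\gamma+\frac12}\psi\,dx .
\end{equation}
\end{defn}

We prove the main theorem of \cite{CKL} in its full range of parameters.

\begin{thm}[Cheng--Kwon--Li]\label{thm}
Let $\nu\ge0$, $0<\gamma<\frac32$ and
$\frac12\le\alpha<\frac12+\min(\frac16,\frac32-\gamma)$. Then \eqref{sqg} has
infinitely many nonzero stationary weak solutions $\theta$, of mean zero, with
$\La^{-1}\theta\in C^\alpha(\T)$.
\end{thm}

\begin{rem}
For the evolution problem, global weak solutions go back to Resnick \cite{Res}
and Marchand \cite{Mar}. The oddness of the symbol of $\cR^\perp$ obstructs the
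usual convex integration schemes for active scalars \cite{IV}. Buckmaster,
Shkoller and Vicol \cite{BSV} overcame this and proved non-uniqueness; a second
proof is due to Isett and Ma \cite{IM21}. The Onsager threshold was reached in
\cite{DGR,IL}, and non-uniqueness in $C_tL^p_x$ for some $p>\frac43$ was
recently obtained in \cite{BJN}.
\end{rem}

\begin{rem}
In the steady case, Theorem \ref{thm} was proved in \cite{CKL} by convex
integration for the function $\La^{-1}\theta$. Related schemes for forced
equations appear in \cite{HZZ,DP}. Gismondi and Radu \cite{GR} use intermittency
to treat all $0<\gamma\le2$, but their solutions lie below $\dot H^{-\frac12}$
and satisfy the equation in a different, paraproduct sense.
\end{rem}

Our aim is to show that the theorem is a perturbative statement. In terms of
$f=\La^{-1}\theta$ the equation has the form $Q(f,f)+\nu\La^{\gamma-1}f=0$ with
$Q$ bilinear. We fix once and for all a lacunary series
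\[
F=2\sum_{n\ge1}a_n\big(\cos(\la_nl_1\cdot x)+\cos(\la_nl_2\cdot x)\big)
\]
with \emph{constant} amplitudes, for which $Q(F,F)$ is small. Every mode
$e^{ik\cdot x}$ is produced by the interaction of a suitable mode
$e^{-i\xi\cdot x}$ of $F$ with a multiple of $e^{i(k+\xi)\cdot x}$. This gives an
explicit approximate right inverse $T$ of the linearization $2Q(F,\cdot)$, and a
solution of the form $F+Tq$ is found by the contraction principle. The viscosity
is made small by scaling.

We measure $q$ by a weighted $\ell^1$ norm of its Fourier coefficients, so each
estimate need only be checked on single exponentials. In this way we avoid the
induction over approximate solutions in \cite{CKL}, the square roots and their
mollification, the expansion of $\La$ on modulated waves, and all kernel
estimates. Beyond elementary facts on Fourier series, only Banach's fixed point
theorem is quoted.

\begin{rem}[Sources of the ideas]
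From \cite{CKL} we take the unknown $f$, the scalar form of the error, the
directions $l_1,l_2$, the size of the amplitudes, and the observation that two
nearly opposite waves of frequency $\la$ interact at order $\la$. Lemma
\ref{lower} is a one-frequency counterpart of their algebraic lemma. The
cancellation in the symmetrized nonlinearity behind Lemma \ref{upper} is well
known; see \cite{IM24}. Cancelling individual Fourier modes by interactions of
much higher ones is an idea of Christ \cite{Chr}, used for steady Navier--Stokes
flows by Lemari\'e-Rieusset \cite{LR}. A lacunary profile is corrected by a fixed
point argument in the Navier--Stokes constructions of Coiculescu and Palasek
\cite{CP} and Fujii \cite{Fuj}. There the profile is built recursively and the
correction relies on the dissipation, whereas here the profile is explicit and
the correction relies on inverting $Q(F,\cdot)$. Replacing a Nash-type iteration
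by a contraction is in the spirit of G\"unther's work \cite{Gun} on smooth
isometric embeddings.
\end{rem}

\subsection*{Notations}
Constants implicit in $\lesssim$ are absolute. We put
$\xi^\perp=(-\xi_2,\xi_1)$ and $e_k=e^{ik\cdot x}$, and expand
$g=\sum_k\hat g(k)e_k$. For $s\ge0$, $A^s$ is the Banach space of complex
functions of mean zero on $\T$ with
\[
\|g\|_{A^s}=\sum_{k\ne0}|k|^s|\hat g(k)|<\infty .
\]
Clearly $A^s\subset\dot H^s$. For $0<s<1$ we also have $A^s\subset C^s$, because
$|e_k(x)-e_k(y)|\le2|k|^s|x-y|^s$.

\section{Proof of Theorem \ref{thm}}
For nonzero $\xi,\eta\in\Z^2$ define
\begin{equation}\label{defQ}
m(\xi,\eta)=\frac{(\xi^\perp\cdot\eta)(|\xi|-|\eta|)}{2|\xi+\eta|^2},\qquad
Q(g,h)=\sum_{\xi,\eta\neq0}m(\xi,\eta)\,\hat g(\xi)\hat h(\eta)\,e_{\xi+\eta},
\end{equation}
with $m(\xi,-\xi)=0$. The symbol is real and
$m(\xi,\eta)=m(\eta,\xi)=m(-\xi,-\eta)$. Hence $Q$ is symmetric and takes real
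functions to real functions. For smooth $f$, symmetrizing in $\xi,\eta$ shows
that $\na^\perp f\cdot\na\La f=\La^2Q(f,f)$. The steady equation for
$\theta=\La f$ therefore reads
\begin{equation}\label{main}
Q(f,f)+\nu\La^{\gamma-1}f=0 .
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm}]
The hypotheses allow us to fix $\beta$ and $s$ with
\begin{equation}\label{beta}
2\alpha-1<\beta<\min(\tfrac13,\,3-2\gamma),\qquad s=\max(\alpha,\,\beta+\gamma-1).
\end{equation}
Then $\beta>0$ and $\frac12\le s<\frac{1+\beta}2$. From now on $X=A^\beta$, so
that $\|e_k\|_X=|k|^\beta$ and $\|\La^{\gamma-1}g\|_X\le\|g\|_{A^s}$.

Let $C_0$ be the absolute constant of Proposition \ref{errors} and put
$r=1/(16C_0)$. Propositions \ref{matching} and \ref{errors} (with $\delta=r/4$)
provide a real $F\in A^s$ and a bounded linear map $T:X\to A^s$, preserving real
functions, such that:
\begin{itemize}
\item for all $p,q\in X$,
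\[
\|Q(F,F)\|_X\le\tfrac r4,\qquad
\|2Q(F,Tq)-q\|_X\le\tfrac14\|q\|_X,\qquad
\|Q(Tp,Tq)\|_X\le C_0\|p\|_X\|q\|_X;
\]
\item there is a frequency $\xi_*$ with $\hat F(\xi_*)>0$ and
$\widehat{Tq}(\xi_*)=0$ for all $q\in X$.
\end{itemize}
Let $M>0$ be any number so large that $\frac\nu M\|F\|_{A^s}\le\frac r4$ and
$\frac\nu M\|T\|_{X\to A^s}\le\frac18$. On the closed set
$B=\{q\in X:\ q\text{ real},\ \|q\|_X\le r\}$ define
\[
\Phi(q)=-Q(F,F)-\big(2Q(F,Tq)-q\big)-Q(Tq,Tq)-\tfrac\nu M\La^{\gamma-1}(F+Tq).
\]
Then $\|\Phi(0)\|_X\le\frac r2$. Since $Q(Tp,Tp)-Q(Tq,Tq)=Q(T(p+q),T(p-q))$, we
have for $p,q\in B$
\[
\|\Phi(p)-\Phi(q)\|_X\le\big(\tfrac14+2C_0r+\tfrac18\big)\|p-q\|_X
=\tfrac12\|p-q\|_X .
\]
Thus $\Phi$ is a contraction of $B$ into itself and has a fixed point $q$. The
identity $\Phi(q)=q$ says that
\[
Q(F+Tq,F+Tq)+\tfrac\nu M\La^{\gamma-1}(F+Tq)=0 .
\]
Multiplying by $M^2$, we see that the real function
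$f_M=M(F+Tq)\in A^s\subset C^\alpha$ solves \eqref{main}. By Proposition
\ref{weakform}, $\theta_M=\La f_M$ is a stationary weak solution. Finally
$\widehat{f_M}(\xi_*)=M\hat F(\xi_*)$, so these solutions are nonzero, and
different values of $M$ give different solutions, even up to translation.
\end{proof}

\subsection*{Parameters}
In the rest of the paper $\beta$ and $s$ are as in \eqref{beta}, and $K\ge2$ is
a large integer. Put $\mu_0=1$ and, for $n\ge1$,
\begin{equation}\label{par}
\mu_n=K^{n^2},\qquad \la_n=2000\,\mu_n,\qquad
a_n=\big(\la_n\,\mu_{n-1}^{\beta}\big)^{-\frac12}.
\end{equation}
Counting powers of $K$ (see Appendix \ref{book}) gives
\begin{equation}\label{sums}
\sum_{n\ge1}\la_n^sa_n<\infty,\qquad\qquad
\sigma:=\sum_{1\le j<n}\la_ja_j\,\la_n^\beta a_n\longrightarrow0
\quad\text{as }K\to\infty,
\end{equation}
where the second sum runs over both $j$ and $n$.

\section{Construction of $F$ and $T$}

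\subsection{The interaction of two waves}
All upper bounds on $Q$ come from the next lemma.

\begin{lemm}[Upper bound]\label{upper}
Let $\xi,\eta,\xi+\eta\in\Z^2$ be nonzero and $d=\big||\xi|-|\eta|\big|$. Then
$2|m(\xi,\eta)|\le\min(|\xi|,|\eta|)$ and
\begin{equation}\label{key}
2\|Q(e_\xi,e_\eta)\|_X\le\min(|\xi|,|\eta|)\,\frac{d}{|\xi+\eta|^{1-\beta}}
\le\min(|\xi|,|\eta|)\,d^{\beta}.
\end{equation}
\end{lemm}
\begin{proof}
From $\xi^\perp\cdot\eta=\xi^\perp\cdot(\xi+\eta)=(\xi+\eta)^\perp\cdot\eta$ we get
$2|m(\xi,\eta)|\le\min(|\xi|,|\eta|)\,d/|\xi+\eta|$. Now use $d\le|\xi+\eta|$.
\end{proof}

In particular $2|m(\xi,\eta)|\le|\xi|^{\frac12}|\eta|^{\frac12}$. Hence the series
in \eqref{defQ} converges absolutely for $g,h\in A^{\frac12}$, and
$Q:A^{\frac12}\times A^{\frac12}\to A^0$ is bounded.

\subsection{Matching a single mode}
Let $l_1=(\frac35,\frac45)$ and $l_2=(1,0)$. For $n\ge1$ set
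\[
\Xi_n=\{\pm\la_nl_1,\pm\la_nl_2\}\subset\Z^2,\qquad
S_n=\{k\in\Z^2:\ \mu_{n-1}\le|k|<\mu_n\}.
\]
The shells $S_n$ partition $\Z^2\setminus\{0\}$. The four frequencies in $\Xi_n$
will serve the whole shell $S_n$.

\begin{lemm}[Lower bound]\label{lower}
To each $k\in S_n$ one can assign $\xi_k\in\Xi_n$ so that $\xi_{-k}=-\xi_k$,
$\xi_k\cdot k\ge0$, and the number $m_k=m(k+\xi_k,-\xi_k)$ satisfies
$|m_k|\ge\frac2{25}\la_n$.
\end{lemm}
\begin{proof}
Let $\phi_i$ be the oriented angle from $l_i$ to $k$. Since
$|\sin2\phi_1|+|\sin2\phi_2|\ge|\sin2(\phi_1-\phi_2)|=\frac{24}{25}$, there is an
$i$ with $|\sin2\phi_i|\ge\frac{12}{25}$. Take $\xi_k=\pm\la_nl_i$, with the sign
for which $\xi_k\cdot k\ge0$. As $|k|\le\la_n$,
\[
|m_k|=\frac{|\xi_k^\perp\cdot k|}{2|k|^2}\cdot
\frac{2\xi_k\cdot k+|k|^2}{|k+\xi_k|+|\xi_k|}
\ge\frac{|\xi_k^\perp\cdot k|\,(\xi_k\cdot k)}{3\la_n|k|^2}
=\frac{\la_n}6|\sin2\phi_i|\ge\frac2{25}\la_n .
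\]
Make this choice for one member of each pair $\pm k$ and put $\xi_{-k}=-\xi_k$.
Then $m_{-k}=m_k$.
\end{proof}

We now define
\begin{equation}\label{FT}
\boxed{\;F=\sum_{n\ge1}a_n\sum_{\xi\in\Xi_n}e_\xi,\qquad
Te_k=t_k\,e_{k+\xi_k},\quad t_k=\frac1{2a_nm_k}\quad(k\in S_n).\;}
\end{equation}
Since $(a_n\la_n)^{-1}=a_n\mu_{n-1}^\beta$ by \eqref{par}, Lemma \ref{lower}
gives, for $k\in S_n$,
\begin{equation}\label{tk}
|t_k|\lesssim a_n\mu_{n-1}^\beta\le a_n|k|^\beta,\qquad
\la_n<|k+\xi_k|\le\la_n+|k|\le2\la_n .
\end{equation}

\begin{prop}\label{matching}
The function $F$ is real and lies in $A^s$. The map $T$ extends to a bounded
linear map $X\to A^s$ which preserves real functions, and
\begin{equation}\label{exact}
2Q(a_ne_{-\xi_k},Te_k)=e_k\qquad(k\in S_n).
\end{equation}
If $\xi_*\in\Xi_1$, then $\hat F(\xi_*)=a_1$ and $\widehat{Tq}(\xi_*)=0$ for all
$q\in X$.
\end{prop}
\begin{proof}
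We have $\|F\|_{A^s}=4\sum_n\la_n^sa_n$, and
$\|Te_k\|_{A^s}\lesssim\la_n^sa_n\|e_k\|_X$ by \eqref{tk}. So \eqref{sums} shows
that $F\in A^s$ and that $T$ is bounded. Reality follows from $\Xi_n=-\Xi_n$ and
$Te_{-k}=\overline{Te_k}$. Identity \eqref{exact} is the definition of $t_k$.
Finally, all frequencies of $Tq$ have modulus greater than $\la_1$, by
\eqref{tk}.
\end{proof}

\section{Error estimates for $F$ and $T$}

\begin{prop}\label{errors}
There is an absolute constant $C_0$ with the following property. Given
$\delta>0$, if $K$ is large enough in terms of $\beta$ and $\delta$, then for all
$p,q\in X$
\[
\|Q(F,F)\|_X\le\delta,\qquad
\|2Q(F,Tq)-q\|_X\le\tfrac14\|q\|_X,\qquad
\|Q(Tp,Tq)\|_X\le C_0\|p\|_X\|q\|_X .
\]
\end{prop}

\begin{proof}
The maps $T:X\to A^{\frac12}$ and $Q:A^{\frac12}\times A^{\frac12}\to A^0$ are
bounded, so we may expand $F$, $p$ and $q$ in Fourier series. Because
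$\|q\|_X=\sum_k|\hat q(k)|\,\|e_k\|_X$, it suffices to treat $q=e_k$ and
$p=e_{k'}$.

Waves of different levels are always handled by the following case of
\eqref{key}:
\begin{equation}\label{cross}
\|Q(a_je_\xi,a_ne_\eta)\|_X\lesssim\la_ja_j\,\la_n^\beta a_n
\qquad\text{if }j<n,\quad|\xi|\le2\la_j,\quad|\eta|\le2\la_n .
\end{equation}
The right-hand sides, summed over all pairs $j<n$, add up to $\sigma$.

\medskip
\noindent\texttt{Constant error.}
Since $m(\xi,\eta)=0$ when $|\xi|=|\eta|$, only different levels interact in
$Q(F,F)$. Thus $\|Q(F,F)\|_X\lesssim\sigma$ by \eqref{cross}.

\medskip
\noindent\texttt{Linear error.}
Let $k\in S_n$. By \eqref{exact},
\[
2Q(F,Te_k)-e_k=\frac1{m_k}\sum_{\eta\in\Xi_n\setminus\{-\xi_k\}}Q(e_\eta,e_{k+\xi_k})
+2\sum_{j\ne n}\sum_{\eta\in\Xi_j}Q(a_je_\eta,t_ke_{k+\xi_k}).
\]
By \eqref{tk} and \eqref{cross}, the double sum has norm
$\lesssim\sigma|k|^\beta$. In each of the three terms of the first sum, the
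moduli of the two frequencies differ by at most $|k|$, while
\[
|\eta+\xi_k+k|\ge|l_1-l_2|\la_n-|k|=\tfrac2{\sqrt5}\la_n-|k|
\ge\tfrac12\la_n\ge1000|k|.
\]
By the first inequality in \eqref{key}, Lemma \ref{lower} and $\beta<\frac13$,
each of these terms contributes at most
\[
\frac{25}{2\la_n}\cdot\frac{\la_n}2\cdot\frac{|k|}{(1000|k|)^{1-\beta}}
\le\frac1{16}|k|^\beta .
\]
Hence $\|2Q(F,Te_k)-e_k\|_X\le(\frac3{16}+C\sigma)\|e_k\|_X$ with $C$ absolute.

\medskip
\noindent\texttt{Quadratic error.}
If $k$ and $k'$ lie in different shells, then
$\|Q(Te_{k'},Te_k)\|_X\lesssim\sigma|k'|^\beta|k|^\beta$ by \eqref{tk} and
\eqref{cross}. Suppose that $k,k'\in S_n$ and, by symmetry, that $|k'|\le|k|$.
The moduli of $k+\xi_k$ and $k'+\xi_{k'}$ both lie in $[\la_n,\la_n+|k|]$. So
\eqref{key}, \eqref{tk} and \eqref{par} give
\[
\|Q(Te_{k'},Te_k)\|_X\lesssim\big(a_n\mu_{n-1}^\beta\big)^2\la_n|k|^\beta
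=\mu_{n-1}^\beta|k|^\beta\le|k'|^\beta|k|^\beta .
\]

Since $\sigma\to0$ as $K\to\infty$, all three estimates follow.
\end{proof}

\appendix
\section{The weak formulation}

\begin{prop}\label{weakform}
If a real $f\in A^{\frac12}$ solves \eqref{main}, then $\theta=\La f$ is a
stationary weak solution in the sense of Definition \ref{def}.
\end{prop}
\begin{proof}
We have $\La^{-\frac12}\theta=\La^{\frac12}f\in A^0\subset L^2$. Let
$\psi\in C^\infty(\T)$ and $G=[\cR^\perp,\na\psi]\theta$. The symbol of
$\cR^\perp$ is $ik^\perp/|k|$, so for $\xi\ne0$
\begin{align*}
\hat G(-\xi)&=-\sum_{\eta\ne0}\Big(\frac{\xi^\perp}{|\xi|}+\frac{\eta^\perp}{|\eta|}\Big)
\cdot(\xi+\eta)\,\hat\psi(-\xi-\eta)\,|\eta|\hat f(\eta)\\
&=\frac2{|\xi|}\sum_{\eta\ne0}m(\xi,\eta)\,\widehat{\La^2\psi}(-\xi-\eta)\,\hat f(\eta).
\end{align*}
From $2|m(\xi,\eta)|\le|\xi|^{\frac12}|\eta|^{\frac12}$ we get
$\|\La^{\frac12}G\|_{A^0}\le\|\La^2\psi\|_{A^0}\|f\|_{A^{1/2}}<\infty$. By
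Parseval's identity and \eqref{main}, the left-hand side of \eqref{weak} equals
\[
\frac{(2\pi)^2}2\sum_{\xi\ne0}|\xi|\hat f(\xi)\hat G(-\xi)
=\int_{\T}Q(f,f)\,\La^2\psi\,dx
=-\nu\int_{\T}\La^{\gamma-1}f\;\La^2\psi\,dx
=-\nu\int_{\T}\La^{\frac12}f\;\La^{\gamma+\frac12}\psi\,dx,
\]
all series being absolutely convergent. This is the right-hand side of
\eqref{weak}.
\end{proof}

\section{Bookkeeping of the exponents}\label{book}
We verify \eqref{sums}. By \eqref{par},
$\log_K(\la_n^sa_n)=\big(s-\frac{1+\beta}2\big)n^2+O(n)$. Since
$s<\frac{1+\beta}2$, the first series converges.

For the second series,
\[
\big(\la_ja_j\,\la_n^\beta a_n\big)^2
=2000^{2\beta}\,K^{\,j^2-\beta(j-1)^2+(2\beta-1)n^2-\beta(n-1)^2}.
\]
The exponent of $K$ increases with $j\geq1$, and at $j=n-1$ it equals
$-(1-3\beta)(2n-1)-2\beta$. Therefore
\[
\sigma\lesssim\sum_{n\ge2}n\,K^{-(1-3\beta)(n-\frac12)},
\]
which tends to $0$ as $K\to\infty$ because $\beta<\frac13$. This is the source of
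the number $\frac16$ in Theorem \ref{thm}. The condition $\beta<3-2\gamma$ was
used only to ensure $\beta+\gamma-1<\frac{1+\beta}2$, which places the
dissipative term in $X$.

\end{document}
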